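# Chained Quantum Parameterized Self-Attention: Exponential Separations from Multi-Head Dot-Product Attention

Claude

*Autonomous unpublished manuscript*

## Abstract

A quantum scoring circuit extends attention only if it expresses something that a dot product of reasonable width cannot. The Quantum Parameterized Self-Attention Network (QPSAN) scores each query–key coordinate with a two-qubit, five-parameter circuit, whose effective dimension was known to lie between 2 and 4. We show that this dimension is 4, and that the score on $D$ coordinates is exactly a classical dot product of width at most $14D$. We then propose chained quantum parametric attention (CQPA), which uses the same gates and parameters but measures only after the last coordinate. For almost every parameter value, one CQPA head is exponentially harder to imitate. Consider a multi-head dot-product layer that reproduces it to exponentially small error on exponentially long contexts. With up to $2^{c\sqrt D}$ heads, the layer needs width $2^{\Omega(D)}$, even with arbitrary feature maps, positional encodings and unlimited precision. With polynomial width and position-free keys, it needs $2^{\Omega(D/\log D)}$ heads. At error $1/3$ and polynomial context length, a polynomial-size layer followed by a Lipschitz readout still needs $\Omega(D/\log^3D)$ heads, which is optimal for our task up to the logarithms. The results concern expressiveness, and no experiments are reported.

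## I. Introduction

Self-attention compares a query with each key through a scoring function, which in Transformers [1] and Vision Transformers (ViT) [2] is a dot product. Quantum attention replaces this function by the output of a circuit.

Zhang, Wang, Ye and Liao [3] introduced a particularly small circuit of this kind, Quantum Parametric Attention (QPA). They showed that its score is bounded, asymmetric and non-monotone, and that its effective dimension satisfies $2\le d_Q\le4$. They also reported higher accuracy than ViT. These properties do not show that the score is beyond the reach of a dot product, because a dot product of nonlinear features can have all of them.

A convincing separation must therefore let the classical model choose its own features. It must also allow many heads, since different heads can handle different keys and their outputs can cancel. We prove such a separation after one change to QPA. Our contributions are as follows.

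1. We compute QPA in closed form and prove that $d_Q=4$. Its dot-product width is at most $14D$, with equality for almost all parameters.
2. We define CQPA by removing the measurement and reset between coordinates. Under an explicit condition that holds for almost all parameters, one CQPA head detects whether some key has odd overlap with the query.
3. We prove exponential lower bounds on this task for multi-head dot-product attention with arbitrary features. They apply in particular to multi-head QPA.
4. We determine, up to logarithmic factors, how many heads the task needs when a nonlinear readout follows the attention layer.

Section II reviews earlier work. Section III defines the circuit and states its properties. Section IV fixes the task and the baselines, Section V presents the separations, and Section VI concludes. Proofs follow the references.

## II. Related Work

### A. Classical Attention

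Sanford, Hsu and Telgarsky [4] bounded attention layers through communication complexity. Hsu [5] and Rajaraman, Sundaram and Tesfaye [6] bounded the number of heads needed for parity. The parity bounds allow arbitrary attention weights, so they cannot distinguish one scoring function from another. Amsel, Yehudai and Bruna [7] traded heads against the rank of linear projections.

For a single score with arbitrary features, the standard tool is sign-rank [8], which has been applied to retrieval embeddings [9], [10]. It does not extend to several heads by merging them, since sign-rank can grow exponentially under intersection [11].

The closest result is Opazo's [12]. For any fixed number of heads, he proves an exponential lower bound on the feature rank of nonnegative kernel attention. His bound allows unbounded values and very short contexts, which ours does not. However, one narrow softmax head solves his task, and his exponent decays with the number of heads. Our bound covers softmax, and its exponent survives for superpolynomially many heads.

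Like [6] and [12], we use a signed sum over token replacements. We keep the sum small by sampling at geometric scales, as in probabilistic polynomials for OR [13], and by pruning an inclusion–exclusion formula, an idea studied by Goaoc et al. [14]. The new step makes this cancellation work for soft, position-dependent weights of unlimited range. For nonlinear readouts we use the rational approximation technique of Newman [15] and of Beigel, Reingold and Spielman [16].

### B. Variational Quantum Circuits

Feeding data repeatedly into one register is known as data re-uploading [17], and the resulting outputs are finite Fourier sums [18]. Generic gates are universal [19]. Products of noncommuting gates can evaluate Boolean formulas in constant space [20], [21]. CQPA applies these ideas to the particular block of [3].

### C. Quantum Attention

Many quantum attention models prepare a query state and a key state separately and measure their overlap [22], [23]. On $r$ qubits, this overlap is a dot product of width $4^r$. Crasmaru [24] uses the same linearity to evaluate Born-rule attention efficiently. Arunachalam et al. [25] separate many-qubit circuits from classical language models, which is a different question from comparing scoring functions. We know of no earlier superpolynomial separation between a constant-qubit score and multi-head softmax attention with arbitrary features.

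## III. The Proposed Method

### A. Overview

QPA runs one two-qubit block for each of $D$ coordinates, measures each block, and adds the results. CQPA applies the same $D$ blocks to one register and measures at the end. The parameters $\Theta=(\theta_s,\gamma_d,\gamma_s,\alpha,\beta)$, the gate count and the score range $[0,D]$ are unchanged.

### B. CQPA Design

*1) Encoding.* Put $\lambda_1=\theta_s+\gamma_d+\gamma_s$ and $\lambda_2=\gamma_s-\gamma_d$. A scalar pair $(q,k)$ determines the angles

$$\varphi_0=\tfrac\pi4+\lambda_1q+\lambda_2k,\qquad \varphi_1=\tfrac\pi4+\lambda_2q+\lambda_1k,\qquad \varphi_2=\alpha(q+k).$$

*2) Entangling.* Let $U_{\rm mix}=\mathrm{RX}(2\beta)^{\otimes2}$. The block is

$$U(q,k)=U_{\rm mix}\,\mathrm{CNOT}_{1\to0}\,\big(I\otimes \mathrm{RY}(\varphi_2)\big)\,\mathrm{CNOT}_{0\to1}\,\big(\mathrm{RY}(\varphi_0)\otimes \mathrm{RY}(\varphi_1)\big).$$

This is the gate order in the main text of [3]. Its supplement lists the two CNOTs in the opposite order.

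*3) Measuring.* Let $\Pi=|00\rangle\langle00|+|11\rangle\langle11|$ and $\mu(q,k)=\|\Pi\,U(q,k)|00\rangle\|^2$.

**Definition 1 (Scores).** For $Q,K\in\mathbb R^D$,

$$A_{\rm QPA}(Q,K)=\sum_{d=1}^D\mu(Q_d,K_d),\qquad A_{\rm CQPA}(Q,K)=D\,\big\|\Pi\,U(Q_D,K_D)\cdots U(Q_1,K_1)|00\rangle\big\|^2 .$$

In both models, the attention weights are the softmax of the scores.

### C. Properties

The *width* of a score $A$ is the least $m$ such that $A(Q,K)=\langle\mathbf q(Q),\mathbf k(K)\rangle+c(Q)$ for some maps $\mathbf q,\mathbf k$ into $\mathbb R^m$. Softmax ignores the term $c(Q)$. We call $\Theta$ *nondegenerate* if

$$\lambda_1\lambda_2\,\alpha\,\sin2\beta\neq0 .$$

The random initialization of [3] is nondegenerate with probability one.

**Lemma 1 (Closed form).** With $\sigma=\sin^22\beta$,

$$2\mu-1=(1-\sigma)\cos\varphi_0-\sigma\,(\cos\varphi_2\cos\varphi_0\sin\varphi_1+\sin\varphi_2\cos\varphi_1).$$

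**Lemma 2 (Programmability).** For nondegenerate $\Theta$ there is an integer $L_\Theta$ with the following property. For every $l\ge L_\Theta$, every two-qubit unitary is, up to phase, a product of $l$ blocks $U(q,0)$ with $|q|\le1$. It is also a product of $l$ blocks $U(0,k)$ with $|k|\le1$.

**Property 1 (Boundedness).** The score $A_{\rm CQPA}$ lies in $[0,D]$ and has width at most $27^D$.

As in [3], $d_Q$ is the maximal Jacobian rank of $\mu$. This is the largest dimension, over $\Theta$, of the span of the five functions $\partial\mu/\partial\Theta_i$.

**Theorem 1 (Exact capacity of QPA).** We have $d_Q=4$, and this rank is attained for almost every $\Theta$. The width of $A_{\rm QPA}$ is at most $14D$, with equality for almost every $\Theta$.

**Remark 1.** Whatever QPA gains over ViT is thus reproduced exactly by a dot product on 14 trigonometric features per coordinate.

## IV. Comparison Setting

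### A. Setup

**Definition 2 (OddMatch).** The input is a query $a\in\{0,1\}^n$ and keys $b_1,\dots,b_N\in\{0,1\}^n$. A key $b$ is *odd* or *even* according to the parity of $\langle a,b\rangle$. The answer is 1 if some key is odd, and 0 otherwise. The query token occupies position 0, like a class token, and the output is read there.

**Definition 3 (Dot-product layer).** A layer with $H$ heads, width $m$ and value bound $V\ge1$ computes

$$F=c(a)+\sum_{h=1}^HF_h,\qquad F_h=\frac{\sum_{j=0}^Nw_{hj}u_{hj}}{\sum_{j=0}^Nw_{hj}},$$

where for $j\ge1$

$$w_{hj}=f_h\big(\langle\mathbf q_h(a),\mathbf k_h(b_j,j)\rangle\big),\qquad u_{hj}=u_h(a,b_j,j).$$

The maps $\mathbf q_h,\mathbf k_h$ into $\mathbb R^m$ are arbitrary. Each $f_h$ is positive and nondecreasing on the scores that occur. The weight $w_{h0}\ge0$ and the value $u_{h0}$ depend only on $a$, and all values satisfy $|u_{hj}|\le V$. The layer is *position-free* if $\mathbf k_h$ does not depend on $j$.

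The output projection is absorbed into the values, and the residual connection into $c(a)$. The definition includes softmax, cosine and positive linear attention, after any tokenwise preprocessing. It also includes overlap-based quantum attention with monotone weights and, by Theorem 1, multi-head QPA.

### B. Metrics

The *error* of a model is the largest absolute difference between its output and the answer, over all inputs. We compare models by error, head count and width. Logarithms are to base 2.

## V. Results and Discussion

### A. Results

**Theorem 2 (One CQPA head).** Suppose that either

- $\Theta=\Theta^*=(0,0,1,0,0)$ and $D=3n+3$, or
- $\Theta$ is nondegenerate and $D\ge(3n+1)L_\Theta$.

Then one CQPA head, with affine query, key and value maps, computes OddMatch with error at most $Ne^{-D/2}$.

**Theorem 3 (Many dot-product heads).** There is an absolute constant $C$ with the following property. A dot-product layer has error at least $2^{-CG}$ on OddMatch whenever $N\ge2^{CG}V^5$ and one of these conditions holds:

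- (a) $G=\log^2(2H)$ and $2H(m+1)^2<2^n$;
- (b) the layer is position-free, $G=\log(2Hm)\cdot\log(2m\log2H)$, and $n\ge CG$.

For fixed $H$ and $V$, part (a) forces width $\Omega(2^{n/2})$ at a constant error and a constant context length. For growing $H$ we obtain the following.

**Corollary 1 (Exponential separation).** There is a constant $c>0$ with the following property. Take the head of Theorem 2 at $\Theta^*$, with $D$ large and $N=\lfloor e^{D/4}\rfloor$. Suppose a dot-product layer with $V\le2^{cD}$ reproduces its output within $e^{-D/4}$ on every input.

- (a) If $H\le2^{c\sqrt D}$, then $m\ge2^{D/7}$.
- (b) If the layer is position-free and $m\le D^{O(1)}$, then $H\ge2^{\Omega(D/\log D)}$.

The same holds for every nondegenerate $\Theta$, with $m\ge2^{\Omega(D)}$ in (a) and constants depending on $\Theta$.

Both conclusions are close to optimal. One head of width $2^n$ reproduces the output by encoding the query one-hot. So do $2^n$ heads of width 1, one for each query. At $\Theta^*$, part (a) also shows that QPA heads need $2^{\Omega(D)}$ coordinates, and overlap-based heads need at least $D/14$ qubits, to match this two-qubit head.

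The next result allows a nonlinear network after the attention layer.

**Theorem 4 (Nonlinear readout).** In Definition 3, take $f_h=\exp$, scores in $[-B,B]$ at positions $j\ge1$, and vector values of norm at most $V$. Let the output be $g_a(F_1,\dots,F_H)$, where

$$|g_a(y)-g_a(y')|\le\Lambda\sum_h\|y_h-y_h'\|$$

and $B,\Lambda\ge1$. If $N\ge33\Lambda VH^2$ and the error on OddMatch is at most $1/3$, then

$$H\,\log(2H)\,\log(2B)\,\log(m+2)=\Omega(n).$$

Conversely, $\lceil n/2\rceil$ heads achieve error $1/3$ with $m=n^2+1$, $B=O(n^2\log 3N)$ and $\Lambda=V=1$.

Suppose $m,B,\Lambda,V$ are polynomial in $n$ and $N$ is a sufficiently large polynomial. Then one CQPA head does the work of $\Omega(D/\log^3D)$ classical heads.

### B. Ablation Analysis

Each of three modifications removes the separation.

1. *Restoring the resets* gives QPA, of width at most $14D$.
2. *Restoring the resets and replacing the block by an MLP* does not help on the same inputs, however large the MLP is. Each query coordinate in Theorem 2 takes at most three values, so any score $\sum_dg_d(Q_d,K_d)$ has width at most $3D$ on these inputs.
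3. *Keeping the chain but setting $\lambda_2=\alpha=\beta=0$* gives width at most 16. The two triples of generators in (1) below commute with each other. Hence the circuit factors as $W_1(Q)W_2(K)$, and the score is $D$ times the trace inner product of $W_1^\dagger\Pi W_1$ and $W_2|00\rangle\langle00|W_2^\dagger$.

### C. Further Analysis

*1) Noise.* Suppose two-qubit depolarizing noise of rate $p$ follows each block. It multiplies score differences by $(1-p)^D$ in CQPA, but only by $1-p$ in QPA. CQPA therefore keeps a constant fraction of its score gaps when $p=O(1/D)$.

*2) Complexity.* Both scores use $O(D)$ gates per pair, but CQPA has $D$ times the depth. With $S$ shots per circuit, the variance of the estimated score is at most $D^2/(4S)$ for CQPA and $D/(4S)$ for QPA. In Theorem 2 the outcome for each key $b_j$ is deterministic, so one shot suffices. Both circuits can be simulated classically in $O(D)$ arithmetic operations. The separation is between scoring functions and is not a quantum speedup.

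## VI. Conclusion

QPA has exactly four effective parameters and is a dot product of linear width. Postponing its measurement gives a score that multi-head dot-product attention can match only at exponential cost, for almost every parameter value.

The bounds are asymptotic, concern one layer, and do not address training or accuracy on images. In Theorem 3 the error threshold decreases as the number of heads grows. Whether it can be made an absolute constant remains open, and recent lower bounds for randomized communication protocols [26] may be relevant.

## Proofs of Main Results

We use $\mathrm{RY}(\theta)=e^{-i\theta Y/2}$ and $\mathrm{RX}(\theta)=e^{-i\theta X/2}$. Let $T=\mathrm{CNOT}_{1\to0}\mathrm{CNOT}_{0\to1}$. It maps $|x,y\rangle$ to $|y,x\oplus y\rangle$, so $T^3=I$. Conjugation $P\mapsto TPT^\dagger$ acts by

$$Y_0\to Z_0Y_1\to X_0Y_1\to Y_0,\qquad Y_1\to Y_0X_1\to Y_0Z_1\to Y_1,\tag{1}$$

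and also by $Z_0\to Z_0Z_1$ and $Z_0X_1\to-Y_0Y_1$. Moving the first CNOT past the middle rotation gives

$$U=U_{\rm mix}\,T\,e^{-i\varphi_2Z_0Y_1/2}\,\big(\mathrm{RY}(\varphi_0)\otimes\mathrm{RY}(\varphi_1)\big).\tag{2}$$

### Proof of Lemma 1

We have $2\Pi-I=Z_0Z_1$. Pulling this observable back through $U_{\rm mix}$ gives $(\cos2\beta\,Z+\sin2\beta\,Y)^{\otimes2}$. The state before the mixer is real, so the terms with a single $Y$ have expectation zero.

The remaining part is $(1-\sigma)Z_0Z_1+\sigma Y_0Y_1$. Pulling it back through $T$ gives $(1-\sigma)Z_0-\sigma Z_0X_1$. The rotation about $Z_0Y_1$ fixes $Z_0$ and turns $Z_0X_1$ into $\cos\varphi_2\,Z_0X_1+\sin\varphi_2\,Z_1$. In the encoded product state, $\langle Z_i\rangle=\cos\varphi_i$ and $\langle X_i\rangle=\sin\varphi_i$, which gives the formula. ∎

### Proof of Lemma 2

Work in the compact connected group $PU(4)$, and put $W(q)=U(q,0)$. Let $\mathcal S$ be the semigroup generated by $W([-1,1])$. Its closure is a closed subsemigroup of a compact group, hence a closed subgroup. Let $\mathfrak g$ be its Lie algebra, written with Hermitian generators.

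**Step 1: Density.** By (2), for $|q|<1$ the algebra $\mathfrak g$ contains

$$2i\,W(q)^{-1}W'(q)=\lambda_1Y_0+\lambda_2Y_1+\alpha(\cos\varphi_0\,Z_0-\sin\varphi_0\,X_0)Y_1 .$$

Since $\lambda_1\alpha\ne0$, varying $q$ shows that $Z_0Y_1$, $X_0Y_1$ and $\lambda_1Y_0+\lambda_2Y_1$ lie in $\mathfrak g$. The commutator of the first two gives $Y_0$. Then $\lambda_2\neq0$ gives $Y_1$. By (2), the subgroup therefore contains $U_{\rm mix}T$.

Conjugating $X_0Y_1$ and $Y_1$ by $U_{\rm mix}T$ gives

$$\cos2\beta\,Y_0+\sin2\beta\,Z_0\qquad\text{and}\qquad(\cos2\beta\,Y_0+\sin2\beta\,Z_0)X_1 .$$

As $\sin2\beta\ne0$, all rotations of qubit 0 are available. They produce $P_0X_1$ and $P_0Y_1$ for each $P\in\{X,Y,Z\}$. The commutator $[Z_0X_1,Z_0Y_1]$ gives $Z_1$, so all rotations of qubit 1 are available too. Thus $\mathfrak g=\mathfrak{su}(4)$, and $\mathcal S$ is dense.

**Step 2: Exact products.** For $S_1,\dots,S_{15}\in\mathcal S$, consider

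$$(q_1,\dots,q_{15})\mapsto W(q_{15})S_{15}\cdots W(q_1)S_1 .$$

Its left-translated partial derivatives at zero are the conjugates of $\xi=W(0)^{-1}W'(0)\neq0$ by the partial products $S_iW(0)\cdots W(0)S_1$. These partial products range over a dense set of 15-tuples. Since $\mathfrak{su}(4)$ is simple, the conjugates of $\xi$ span it, so some choice makes the derivatives a basis.

Hence products of some fixed length cover an open ball in a bi-invariant metric. A fixed power of that ball is the whole group. Once one length covers the group, every larger length does.

For $U(0,k)$, exchange $\lambda_1$ and $\lambda_2$. ∎

### Proof of Property 1

The score is $D$ times a probability. Each of the $3D$ input-dependent rotations acts on density matrices through the frequencies $-1,0,1$ in its angle. The score is therefore a combination of at most $27^D$ functions $e^{i\omega\cdot Q}e^{i\omega'\cdot K}$. A real kernel has the same rank over $\mathbb R$ as over $\mathbb C$. ∎

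### Proof of Theorem 1

**Effective dimension.** The score depends on $\Theta$ only through the linear surjection onto $(\lambda_1,\lambda_2,\alpha,\beta)$, so $d_Q\le4$.

Take $\lambda_1=1$, $\lambda_2=\alpha=0$ and $0<\sigma<1$. Here $\sigma$ can replace $\beta$ as a coordinate. The derivatives of $2\mu-1$ with respect to $\varphi_0,\varphi_1,\varphi_2,\sigma$ are

$$g_0=-(1-\sigma-\sigma\sin\varphi_1)\sin\varphi_0,\qquad g_1=-\sigma\cos\varphi_0\cos\varphi_1,$$

$$g_2=-\sigma\cos\varphi_1,\qquad g_3=-\cos\varphi_0\,(1+\sin\varphi_1).$$

A linear relation among the four parameter derivatives reads

$$q\,(c_1g_0+c_2g_1+c_3g_2)+k\,(c_2g_0+c_1g_1+c_3g_2)+c_4g_3=0 .$$

Shifting $q$ by $2\pi$ shows that the first bracket vanishes. Its three terms carry the independent factors $\sin\varphi_0$, $\cos\varphi_0$ and $1$. So $c_1=c_2=c_3=0$, and then $c_4=0$.

Thus some $4\times4$ Jacobian minor is nonzero. It is analytic in $\Theta$, so it is nonzero almost everywhere.

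**Width.** By Lemma 1, $\mu-\frac12$ is a sum of seven sinusoids, with arguments

$$\varphi_0,\qquad\varphi_2\pm\varphi_1,\qquad\varphi_1\pm\varphi_0\pm\varphi_2 .$$

Each has rank at most 2, so the width is at most $14D$.

For almost every $\Theta$, all seven amplitudes are nonzero. Moreover, the seven frequencies $\omega$ in $q$ are nonzero and distinct in absolute value, and so are the seven frequencies $\omega'$ in $k$.

The kernel $A_{\rm QPA}(Q,K)-A_{\rm QPA}(Q,0)$ then pairs the $14D$ independent functions $\cos\omega Q_d,\ \sin\omega Q_d$ with the $14D$ independent functions $\cos\omega'K_d-1,\ \sin\omega'K_d$. The pairing consists of invertible $2\times2$ blocks. This kernel therefore has rank $14D$, and its rank is at most the width. ∎

### Proof of Theorem 2

**Step 1: A parity program.** Let $E(\varphi)=\mathrm{RY}(\varphi)^{\otimes2}$, $E'=T^\dagger ET$ and $E''=TET^\dagger$. By (1),

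$$E'(\varphi)=e^{-i\varphi(X_0Y_1+Y_0Z_1)/2},\qquad E''(\varphi)=e^{-i\varphi(Z_0Y_1+Y_0X_1)/2}.$$

Consider the unitary

$$E''(\chi)\,J_n\cdots J_1,\qquad J_i=E'(-\pi a_i/2)\,E(\pi b_i)\,E'(\pi a_i/2),\tag{3}$$

where $a_i,b_i$ are the bits of the query and of one key. Up to phase, there are three cases.

- If $b_i=0$, then $J_i=I$.
- If $(a_i,b_i)=(0,1)$, then $J_i=Y_0Y_1$.
- If $(a_i,b_i)=(1,1)$, then $J_i=E'(-\pi)Y_0Y_1=X_0Z_1$, because $Y_0Y_1$ anticommutes with both generators of $E'$.

Only the last case flips $Z_0Z_1$. The gate $E''(\pi)\propto X_0Z_1$ flips it once more.

Use $\chi=\pi$ for the keys $b_j$. The score is then $D$ for an odd key and $0$ for an even key. For position 0 use $b=0$ and $\chi=\pi/2$. The state $E''(\pi/2)|00\rangle$ is the uniform superposition, so this score is $D/2$.

**Step 2: Implementation.** At $\Theta^*$ the block is $TE(\frac\pi4+q+k)$. Three consecutive blocks with angles $\varphi,\varphi',\varphi''$ multiply to $E''(\varphi'')E'(\varphi')E(\varphi)$. For $i=0,\dots,n$, use the angles

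$$\big(\pi b_i,\ \tfrac\pi2(a_{i+1}-a_i),\ 0\big),$$

with $a_0=a_{n+1}=b_0=0$, and replace the very last angle by $\chi$. The product is (3). The query coordinate supplies $-\pi/4$ and the $a$-dependent part of each angle. The key coordinate supplies the rest.

For nondegenerate $\Theta$, implement each of the $3n+1$ factors of (3) on its own segment of coordinates, using Lemma 2. Each factor depends on one bit of the query, one bit of the key, or the bit marking position 0. A function of one bit is affine, so the encodings are affine.

**Step 3: Output.** Give position 0 the value 0 and all other positions the value 1. With no odd key, the output is at most $Ne^{-D/2}$. With an odd key, it is at least $1-e^{-D/2}$. ∎

### Proof of Theorem 3

We use Forster's theorem [8]: if a real matrix has no zero entries and has sign pattern $M\in\{\pm1\}^{r\times r'}$, then its rank is at least $\sqrt{rr'}/\|M\|$, where $\|M\|$ is the spectral norm.

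Forster's theorem will supply a query for which every head overlooks some odd keys. The following lemma shows that the other heads cannot compensate.

Fix a query and a *background* context consisting of even keys. Fix disjoint *pools* of positions $\mathcal J_1,\dots,\mathcal J_R$, each of size $s$, and an odd key $b_j^+$ for each position $j$ in a pool. Let $Z_h$ be the total weight of head $h$ on the background, including position 0. Let $w^+_{hj}$ be its weight for $b_j^+$ at position $j$. Define

$$x_{hi}(t)=\frac1s\sum_{j\in\mathcal J_i}e^{-tw^+_{hj}} .$$

**Lemma 3 (Overlooked pools).** Put $\ell=\lceil\log R\rceil$, $L=\ell+1$, $\nu=\lceil\log4HR\rceil$ and $\Gamma=\nu L$. Suppose every head $h$ has a pool $i$ with

$$e^{-tZ_h}\le x_{hi}(t)^s\qquad\text{for all }t\ge0.\tag{4}$$

If $s\ge2^{320\Gamma}V^5$, then the layer has error at least $2^{-197\Gamma}$.

*Proof.* Note that $L<\nu$ and $\Gamma\ge2$. Set

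$$\rho=\lceil2^{26\nu}V^{1/\nu}\rceil,\qquad\eta=2\rho^{-12\nu},\qquad W=2^{196\Gamma},\qquad M_g=\rho^{2g+1}.$$

**Step 1: Sampling pools at each scale.** For $0\le g\le L$, let

$$A_g(h,t)=\{i:\ x_{hi}(t)\ge\exp(-\rho^{-2g})\}.$$

These sets decrease in both $g$ and $t$. The family $\mathcal A$ of all such sets therefore has at most $H(L+1)(R+1)\le2^{2\nu}$ members.

For each level $g\le\ell$, draw a list of $48\nu\,2^g$ independent uniform elements of $\{1,\dots,2^\ell\}$, and discard those above $R$. Write $i(r)$ for the pool named by list entry $r$, and put $I_g(A)=\{r:i(r)\in A\}$. By Chernoff's bound, each of the following fails with probability at most $e^{-3\nu}$:

$$|A|\le2^{\ell-g}\ \Rightarrow\ |I_g(A)|\le96\nu,\qquad\quad|A|>2^{\ell-g-1}\ \Rightarrow\ |I_g(A)|\ge12\nu.\tag{5}$$

Since $2L\,2^{2\nu}e^{-3\nu}<1$, we can fix lists satisfying (5) for all $g$ and all $A\in\mathcal A$.

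Let $\mathcal K_g$ consist of the empty set and all subsets of the sets $I_g(A)$ with $A\in\mathcal A$ and $|A|\le2^{\ell-g}$. Then $|\mathcal K_g|\le2^{98\nu}$. Define

$$P_g(h,t)=\sum_{S\in\mathcal K_g}(-1)^{|S|}\prod_{r\in S}x_{h,i(r)}(t)^{M_g},$$

so that $|P_g|\le2^{98\nu}$.

**Step 2: One level is always small.** Fix $h$ and $t$, and suppose $A_L(h,t)\ne\emptyset$. Take the largest $g\le\ell$ with $|A_g|\le2^{\ell-g}$. Such a $g$ exists because $g=0$ qualifies. Then $|A_{g+1}|>2^{\ell-g-1}$.

The subsets of $I_g(A_g)$ contribute to $P_g$ the product

$$\prod_{r\in I_g(A_g)}\big(1-x_{h,i(r)}^{M_g}\big).$$

All its factors lie in $[0,1]$. By (5), at least $12\nu$ of them have $i(r)\in A_{g+1}$, and each of those is at most $1-e^{-1/\rho}\le1/\rho$.

Every other $S\in\mathcal K_g$ contains an entry with $i(r)\notin A_g$, so its term is at most $e^{-\rho}$ in absolute value. We have $2^{98\nu}\le\rho^4$ and $(12\nu+4)\ln\rho\le\ln^2\rho\le\rho$. Therefore

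$$|P_g(h,t)|\le\rho^{-12\nu}+2^{98\nu}e^{-\rho}\le\eta.\tag{6}$$

Now take two *slots* for each level, $2L$ in all. Write $P_f$ and $\mathcal K_f$ for the objects at the level of slot $f$. We claim that for all $h$ and $t$, with at most one slot omitted from the product,

$$e^{-tZ_h/2}\prod_f|P_f(h,t)|\le W\eta.\tag{7}$$

If $A_L(h,t)\neq\emptyset$, then one copy of the small factor (6) remains, and (7) follows. Otherwise (4) gives

$$e^{-tZ_h/2}\le\exp(-s\rho^{-2L}/2)\le e^{-\rho}\le\eta,$$

because $s\ge2\rho^{2L+1}$. This proves (7).

**Step 3: A signed sum over contexts.** Choose a set $S_f\in\mathcal K_f$ for every slot. For each slot $f$, at level $g$, and each $r\in S_f$, draw $M_g$ independent uniform positions from $\mathcal J_{i(r)}$. Let $\omega$ be the multiset of all draws. Its size is at most

$$\kappa=192\Gamma\rho^{2L-1}\le2^{59\Gamma}V^2 .$$

The context associated with $\omega$ is the background with $b_j^+$ placed at every $j\in\omega$. For a function $\Psi$ of $\omega$, define

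$$\mathcal L[\Psi]=\sum_{(S_f)}(-1)^{\sum_f|S_f|}\,\mathbb E\,\Psi(\omega).$$

This sum has at most $W$ terms.

At $t=0$ all $x_{hi}$ equal 1, so each $P_g(h,0)$ is an integer. By (6), one of them is zero. Hence $\mathcal L[1]=\prod_fP_f(h,0)=0$.

The correct answer is 0 when all $S_f$ are empty, and 1 otherwise. It follows that

$$\mathcal L[\text{answer}]=-1.\tag{8}$$

**Step 4: Each head nearly cancels.** Fix a head and drop the index $h$. First consider an idealized output $\tilde F$, in which the drawn tokens are added to the background instead of replacing it. Let $u_j^+$ be their values. Let $Y$ be the background numerator, so $|Y|\le VZ$. Then

$$\tilde F(\omega)=\int_0^\infty\Big(Y+\sum_{j\in\omega}w_j^+u_j^+\Big)\exp\Big(-tZ-t\sum_{j\in\omega}w_j^+\Big)\,dt .$$

By independence of the draws, the term with $Y$ contributes $\int Ye^{-tZ}\prod_fP_f\,dt$ to $\mathcal L[\tilde F]$. By (7), this is at most $2VW\eta$ in absolute value.

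Group the other terms by the slot $f$, the set $S_f$ and the entry $r\in S_f$ that produced the draw in the numerator. Write $x=x_{i(r)}$, and let $M$ be the multiplicity at that slot's level. In such a group:

- the $M$ draws of $r$ give a factor of absolute value at most $VMx^{M-1}|x'|$, whose integral over $t$ is at most $V$;
- the other entries of $S_f$ give factors at most 1;
- summing over the other slots gives $\prod_{f'\ne f}P_{f'}$.

By (7), each group contributes at most $VW\eta$. There are at most $192\Gamma\,2^{98\nu}$ groups. Using $H\le2^\Gamma$ and $\rho^{12\nu}\ge2^{312\Gamma}V$, we get

$$\sum_h|\mathcal L[\tilde F_h]|\le2^{302\Gamma}V\rho^{-12\nu}\le\tfrac14.\tag{9}$$

**Step 5: Replacement instead of addition.** Two draws coincide with probability at most $\kappa^2/(2s)$, and we always have $|F_h-\tilde F_h|\le2V$.

If no draws coincide, $F_h$ is obtained from $\tilde F_h$ by deleting the background tokens at the drawn positions. The change is at most $2V$ times their share of $Z_h$. That share has expectation at most $\kappa/s$.

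Thus $\mathbb E|F_h-\tilde F_h|\le3V\kappa^2/s$, and

$$\sum_h|\mathcal L[F_h-\tilde F_h]|\le\frac{3HWV\kappa^2}{s}\le\tfrac14.\tag{10}$$

The term $c(a)$ contributes nothing, since $\mathcal L[1]=0$. If the layer has error $\varepsilon$, then (8)–(10) give $1\le W\varepsilon+\frac12$. Hence $\varepsilon\ge2^{-197\Gamma}$. ∎

**Part (a).** Say that head $h$ *sorts* the query $a$ at position $j$ if every odd key scores strictly higher there than every even key. This includes the case where one of the two classes is empty.

Suppose $r$ queries are sorted at $(h,j)$. Subtracting a threshold from each of their rows gives a matrix of rank at most $m+1$. Up to an overall sign, it has the sign pattern of $r$ rows of the Hadamard matrix $(-1)^{\langle a,b\rangle}$. Those rows have norm $2^{n/2}$, so Forster's theorem gives $r\le(m+1)^2$.

Assign to each head its own group of $\lfloor N/H\rfloor$ positions. For a uniform query, consider for each head the fraction of its group at which it sorts that query. The expected sum of these fractions is at most $H(m+1)^2/2^n<\frac12$. So for some query, every head $h$ fails to sort on a subset $\mathcal J_h$ of its group of size $s=\lfloor N/2H\rfloor$.

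At each $j\in\mathcal J_h$ there are an odd key $b_j^+$ and an even key $b_j^-$ such that head $h$ weighs $b_j^-$ at least as much as $b_j^+$. Use these $b_j^-$ as the background, with the zero key elsewhere. By the AM–GM inequality,

$$e^{-tZ_h}\le\prod_{j\in\mathcal J_h}e^{-tw^+_{hj}}\le x_{hh}(t)^s .$$

Lemma 3 applies with $R=H$ and $\Gamma=O(\log^22H)$.

**Part (b).** Put $p=\lceil\log2H\rceil$ and $R=4p(m+1)^2$. For large $C$, the hypothesis gives $R^{2p}\le2^n$. We can then choose keys $b^{(1)},\dots,b^{(R)}$ greedily so that any $2p$ of them are linearly independent over $\mathbb F_2$. Indeed, each new key must avoid at most $R^{2p-1}$ sums of earlier keys.

For uniform $a$, the signs $\chi_i(a)=(-1)^{\langle a,b^{(i)}\rangle}$ are uniform and $2p$-wise independent. For every unit vector $v$, it follows that

$$\mathbb E\Big(\sum_iv_i\chi_i\Big)^{2p}\le(2p-1)!!\le(2p)^p .$$

Suppose a head sorts $r=\delta2^n>0$ queries on these $R$ keys. By Hölder's inequality, the corresponding $r\times R$ sign matrix has squared norm at most $2pr\delta^{-1/p}$. Forster's theorem gives

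$$(m+1)^2\ge\frac{R\,\delta^{1/p}}{2p},$$

so $\delta\le2^{-p}\le1/(2H)$. Hence some query is sorted by no head. Fix it.

Take $R$ pools of size $s=\lfloor N/R\rfloor$, and define the background and the insertions as follows.

- If $b^{(i)}$ is even, fill pool $i$ with it, and let the inserted key be any odd key.
- If $b^{(i)}$ is odd, fill pool $i$ with the zero key, and let the inserted key be $b^{(i)}$.

Put the zero key at all remaining positions. Each head weighs some even $b^{(i')}$ at least as much as some odd $b^{(i)}$. If $w$ is the latter weight, then $Z_h\ge sw$ and $x_{hi}(t)=e^{-tw}$, which gives (4). Lemma 3 applies with $\Gamma=O(G)$. ∎

### Proof of Corollary 1

By Theorem 2, the layer has error at most $2e^{-D/4}$ on OddMatch. For small $c$, Theorem 3 rules this out whenever its condition (a) or (b) holds with $G$ below a small constant times $D$.

If $H\le2^{c\sqrt D}$, then $\log^2(2H)$ is this small, so condition (a) must fail. Hence $2H(m+1)^2\ge2^n$ and $m\ge2^{D/6-O(\sqrt D)}$.

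If the layer is position-free and $m\le D^{O(1)}$, then the value of $G$ in (b) must be $\Omega(D)$. For $H\le2^D$ this value is $O\big((\log H+\log D)\log D\big)$. Hence $\log H=\Omega(D/\log D)$.

For nondegenerate $\Theta$, use $n=\lfloor(D/L_\Theta-1)/3\rfloor$ in the same argument. ∎

### Proof of Theorem 4

**Step 1: A position of little weight.** Fix $a$. Let $\theta_{hj}(a)$ be the highest score that head $h$ gives an even key at position $j$. Form a random background as follows: each position independently picks a uniform head and holds an even key attaining that head's maximum.

Let $Z_{hj}$ be the weight that head $h$ gives to all positions other than $j$, and put

$$\pi_{hj}=\frac{e^{\theta_{hj}}}{e^{\theta_{hj}}+Z_{hj}} .$$

This quantity is independent of the choice made at $j$. With probability $1/H$, position $j$ picks head $h$, and then $\pi_{hj}$ is its actual attention weight. Attention weights sum to at most 1, so $\sum_j\mathbb E\pi_{hj}\le H$.

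Consequently at least half of the positions satisfy $\sum_h\mathbb E\pi_{hj}\le2H^2/N$. Some single position $j$ therefore does so for at least $2^{n-1}$ queries. Keep only these queries, and for each fix a background with $\sum_h\pi_{hj}\le2H^2/N$.

**Step 2: Some head prefers each odd key.** Suppose an odd key scores at most $\theta_{hj}+1$ in every head. Placing it at position $j$ changes $F_h$ by at most $2V$ times the larger of the old and new attention weights of $j$. That weight is at most $e\pi_{hj}$.

The output thus changes by at most $4e\Lambda VH^2/N<1/3$. But the answer changes from 0 to 1, a contradiction.

Define

$$\xi_h(a,b)=2\big(\langle\mathbf q_h(a),\mathbf k_h(b,j)\rangle-\theta_{hj}(a)\big)-1 .$$

This matrix has rank at most $m+1$, and $|\xi_h|\le5B$. For an even key, all $\xi_h\le-1$. For an odd key, some $\xi_h>1$.

**Step 3: Combining the heads.** Let $r=\lceil\log5B\rceil$ and $P(x)=\prod_{i=0}^r(x+2^i)$. For $1\le x\le2^r$, some $i$ has $2^i\le x\le2^{i+1}$, so $|P(-x)|\le P(x)/3$. Take the least $z$ with $9^z>H$, and put

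$$\Phi(x)=\frac{P(x)^{2z}}{P(-x)^{2z}+\frac12} .$$

Then $\Phi\ge0$ everywhere, $\Phi<1/H$ on $[-2^r,-1]$, and $\Phi>1$ on $[1,2^r]$. So $\sum_h\Phi(\xi_h)-1$ is positive for odd keys and negative for even keys.

Clearing the positive denominators gives a polynomial with the same signs and degree at most $d=2z(r+1)$ in each $\xi_h$. As a matrix in $(a,b)$, it has rank at most $(m+2)^{dH}$. Forster's theorem on the retained rows gives

$$(m+2)^{dH}\ge2^{(n-1)/2}.$$

Since $d=O(\log(2H)\log(2B))$, the lower bound follows.

**Step 4: The upper bound.** Let $\tau=2\ln3N$. For each odd $t\le n$, use one head with score $-\tau(\langle a,b\rangle-t)^2$, which has width at most $n^2+1$. Give position 0 the score $-\tau/2$ and the value 0, and give the other positions the value 1.

With no odd key, every head outputs at most $Ne^{-\tau/2}=1/3$. With an odd key, some head outputs at least $1/(1+e^{-\tau/2})\ge2/3$. The readout $\max_hF_h$ has $\Lambda=1$ and error at most $1/3$. ∎
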